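\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}

\title{An elementary proof that the quantum Jensen-Shannon divergence is a squared metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Virosztek and Sra that the square root of the quantum Jensen-Shannon divergence is a metric on the cone of positive semidefinite matrices. Every estimate in it comes from the inequality $\log x\le x-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and goals}
The quantum Jensen-Shannon divergence (QJSD) measures how much entropy is gained when two states are mixed. It is symmetric and always finite, and it serves as a measure of distance in quantum theory \cite{RPJB} and in the study of networks \cite{DNAL}. The conjecture that its square root satisfies the triangle inequality goes back to \cite{LMBCP, BH}. It was proved by Virosztek \cite{Vir} and, in parallel, by Sra \cite{Sra21}, and Zhang \cite{Zha} extended the result to tracial $C^*$-algebras.

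All three proofs reduce the problem, by an integral formula, to the triangle inequality for the square root of the $S$-divergence. That inequality contains the difficulty, and \cite{Vir, Sra21} quote it from \cite{Sra16}. Its proof there has three stages. The scalar case is obtained from Schoenberg's theorem on Hilbert space embeddings. The diagonal case follows by Minkowski's inequality. The general case is then reduced to the diagonal one by simultaneous diagonalization and Fiedler's inequality \cite{Fie}, which bounds $\det(A+B)$ in terms of the ordered eigenvalues of $A$ and $B$. Zhang follows the same plan, with an explicit embedding and a majorization theorem of Fack and Kosaki.

The goal of this note is to remove all three stages. We write the cross term in the triangle inequality exactly, as $\log\det(I-UV)$ for two Cayley transforms $U$ and $V$, and bound it by applying $\log x\le x-1$ to one $2\times2$ block matrix. There is no scalar case to treat first, and the eigenvalues of different matrices are never compared. The complete proof is in Section \ref{sec:main}. Section \ref{sec:tracial}, which is not needed for it, shows that the same lines prove Zhang's extension.

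Several ingredients are borrowed, although we prove all of them. The integral formula \eqref{eq:int} is Virosztek's \cite{Vir}, and normalizing one of the three matrices to $I$ is a step of \cite{Sra16}. The Cayley transform identity \eqref{eq:cayley} is classical. The closest use of it that we know is in \cite{Sra-Hua}, where it works in the opposite direction: the theorem of \cite{Sra16} is assumed, and a metric on contractions is deduced. The first inequality in \eqref{eq:cross} is a case of Carleman's determinant bound; see \cite[Chapter 9]{Sim}. What is new, to our knowledge, is the argument of Step 1 below, which obtains the triangle inequality from these last two facts alone.

\subsection{Notation, definitions and basic facts}
We write $M_n^+(\C)$ for the positive semidefinite $n\times n$ complex matrices and $I$ for the identity. Put $\eta(x)=x\log x$ for $x>0$, and $\eta(0)=0$. The QJSD of $A,B\in M_n^+(\C)$ is
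$$
J(A,B)=\frac12\tr\eta(A)+\frac12\tr\eta(B)-\tr\eta\Big(\frac{A+B}{2}\Big).
$$
The $S$-divergence of positive definite matrices $A$ and $B$ is
$$
D(A,B)=\log\det\frac{A+B}{2}-\frac12\log\det A-\frac12\log\det B .
$$
Both are symmetric and vanish for $A=B$. Since the determinant is multiplicative,
\begin{equation}\label{eq:cong}
D(X^*AX,X^*BX)=D(A,B)\qquad(X\text{ invertible}).
\end{equation}
Summing $\log x\le x-1$ over the eigenvalues of a positive definite matrix $Y$ gives
\begin{equation}\label{eq:log}
\log\det Y\le\tr(Y-I).
\end{equation}
No other property of $J$ or $D$ is assumed.

\section{Main result}\label{sec:main}

\begin{theorem}[\cite{Vir, Sra21}]\label{thm:main}
For every $n\ge1$, the function $\sqrt{J}$ is a metric on $M_n^+(\C)$.
\end{theorem}

\begin{proof}
We prove a linear form of the triangle inequality for $D$, and then integrate it.

\medskip\noindent\textbf{Step 1.}
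Let $A,B,C$ be positive definite. We claim that $D(A,B)>0$ if $A\ne B$, and that
\begin{equation}\label{eq:lin}
D(A,C)\le(1+r)\,D(A,B)+(1+r^{-1})\,D(B,C)\qquad(r>0).
\end{equation}
By \eqref{eq:cong} with $X=B^{-1/2}$, we may assume that $B=I$. The matrices
$$
U=(A+I)^{-1}(A-I),\qquad V=(C-I)(C+I)^{-1}
$$
are Hermitian, with eigenvalues in $(-1,1)$. From $(A+I)(C+I)-(A-I)(C-I)=2(A+C)$ we get
\begin{equation}\label{eq:cayley}
\frac{A+C}{2}=\frac{A+I}{2}\,(I-UV)\,\frac{C+I}{2}.
\end{equation}
Taking determinants shows that $\det(I-UV)>0$ and that
\begin{equation}\label{eq:cos}
D(A,C)=D(A,I)+D(I,C)+\log\det(I-UV).
\end{equation}
The case $C=A$ of \eqref{eq:cos} reads $2D(A,I)=-\log\det(I-U^2)$. Hence \eqref{eq:log} gives the first of the inequalities
\begin{equation}\label{eq:diag}
\tr U^2\le2D(A,I),\qquad\tr V^2\le2D(I,C),
\end{equation}
and the second is the same statement for $C$. In particular, $D(A,I)>0$ unless $U=0$, that is, unless $A=I$.

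It remains to bound the last term of \eqref{eq:cos}. The block matrix
$$
T=\begin{bmatrix} I& r^{1/2}U\\ r^{-1/2}V& I\end{bmatrix}
=\begin{bmatrix} I& r^{1/2}U\\ 0& I\end{bmatrix}
\begin{bmatrix} I-UV& 0\\ r^{-1/2}V& I\end{bmatrix}
$$
has determinant $\det(I-UV)$. Applying \eqref{eq:log} to $Y=T^*T$, and then using \eqref{eq:diag}, we obtain
\begin{equation}\label{eq:cross}
\begin{aligned}
2\log\det(I-UV)\le\tr T^*T-2n&=r\tr U^2+r^{-1}\tr V^2\\
&\le2r\,D(A,I)+2r^{-1}D(I,C).
\end{aligned}
\end{equation}
Together with \eqref{eq:cos}, this is \eqref{eq:lin}.

\medskip\noindent\textbf{Step 2.}
For $A,B\in M_n^+(\C)$ we have
\begin{equation}\label{eq:int}
J(A,B)=\int_0^\infty D(A+tI,B+tI)\dd t .
\end{equation}
Indeed, for fixed $x\ge0$ and $R\to\infty$,
$$
\int_0^R\log(x+t)\dd t=\eta(x+R)-\eta(x)-R=-\eta(x)+(1+\log R)\,x+\eta(R)-R+o(1).
$$
Summing over the eigenvalues of $X\in M_n^+(\C)$ gives
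$$
\int_0^R\log\det(X+tI)\dd t=-\tr\eta(X)+(1+\log R)\tr X+n\big(\eta(R)-R\big)+o(1).
$$
Add these formulas for $X=\frac{A+B}{2},\,A,\,B$ with weights $1,-\frac12,-\frac12$. The terms affine in $X$ cancel, and \eqref{eq:int} follows.

\medskip\noindent\textbf{Step 3.}
Let $A,B,C\in M_n^+(\C)$. For $t>0$, Step 1 applies to $A+tI$, $B+tI$ and $C+tI$. So \eqref{eq:int} shows that $J$ is positive on pairs of distinct matrices, and that
$$
J(A,C)\le(1+r)\,J(A,B)+(1+r^{-1})\,J(B,C)\qquad(r>0).
$$
The triangle inequality is trivial if $B=A$ or $B=C$. Otherwise we take $r=\sqrt{J(B,C)/J(A,B)}$, and the right-hand side becomes $\big(\sqrt{J(A,B)}+\sqrt{J(B,C)}\big)^2$.
\end{proof}

The same choice of $r$ in \eqref{eq:lin}, with $D$ in place of $J$, reproves the theorem of \cite{Sra16} that $\sqrt D$ is a metric. Note also that \eqref{eq:log} is strict for $Y\ne I$. Hence \eqref{eq:lin} is strict for $A\ne B$, and the triangle inequality for $\sqrt J$ is an equality only if $B=A$ or $B=C$.

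\section{The tracial case}\label{sec:tracial}
The proof above used little about the determinant except that it is multiplicative. It therefore carries over to operator algebras, without generalized singular values or a passage to von Neumann algebras.

\begin{theorem}[Zhang \cite{Zha}]
Let $\tau$ be a faithful tracial state on a unital $C^*$-algebra $\cA$, and define $J$ with $\tau$ in place of $\tr$. Then $\sqrt J$ is a metric on the positive cone of $\cA$.
\end{theorem}

\begin{proof}
We replace $\log\det$ by the logarithm of the Fuglede-Kadison determinant \cite{FK},
$$
L(X)=\tfrac12\tau(\log X^*X)\qquad(X\text{ invertible}).
$$
It satisfies $L(ZX)=L(Z)+L(X)$; we recall the standard argument, which works for any positive tracial functional. Along a smooth path of positive invertible elements, $\frac{\mathrm d}{\mathrm ds}\tau(\log Y_s)=\tau(Y_s^{-1}Y_s')$, as one sees by differentiating $\log Y=\int_0^\infty\big((1+t)^{-1}I-(Y+tI)^{-1}\big)\dd t$. If $P_s=(1-s)I+sZ^*Z$, this derivative is the same for $Y_s=P_s$ and for $Y_s=X^*P_sX$. Integration over $[0,1]$ gives the claim.

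For positive invertible $Y$ we have $L(Y)=\tau(\log Y)\le\tau(Y-I)$. Thus \eqref{eq:cong}, \eqref{eq:log}, \eqref{eq:cos} and \eqref{eq:diag} hold as before, with $I-UV$ invertible by \eqref{eq:cayley}. Faithfulness ensures that $\tau(U^2)>0$ for $U\ne0$.

For \eqref{eq:cross}, equip $M_2(\cA)$ with the trace $[X_{ij}]\mapsto\tau(X_{11})+\tau(X_{22})$, and let $L_2$ be the corresponding functional. We have
$$
T=\begin{bmatrix} I& r^{1/2}U\\ 0& I\end{bmatrix}
\begin{bmatrix} I-UV& 0\\ 0& I\end{bmatrix}
\begin{bmatrix} I& 0\\ r^{-1/2}V& I\end{bmatrix}.
$$
Each outer factor is conjugate to its own inverse by $\operatorname{diag}(I,-I)$, so $L_2$ vanishes on it. Hence $L_2(T)=L(I-UV)$, and \eqref{eq:cross} follows, with $2\tau(I)$ in place of $2n$.

In Step 2, the sum over the eigenvalues of $X$ becomes an integral against the spectral distribution of $X$ with respect to $\tau$. This is a compactly supported probability measure, and for $x$ in its support the $o(1)$ term is uniform and $\int_0^R|\log(x+t)|\dd t$ is bounded. So \eqref{eq:int} holds by Fubini's theorem. Step 3 is unchanged.
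\end{proof}

\end{document}
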